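\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}

\title[Cofibrant objects in the homotopy theory of concurrency]{The cofibrant objects of the homotopy theory of concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Dec}{\mathbb{D}}
\newcommand{\p}{\times}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\top}{\mathbf{Top}}
\newcommand{\ttop}{\mathbf{TOP}}
\newcommand{\dtop}{\mathbf{Flow}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\glob}{\mathrm{Glob}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{qu}[thm]{Question}
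\newcommand{\bd}{\begin{defn}}
\newcommand{\ed}{\end{defn}}
\newcommand{\bp}{\begin{prop}}
\newcommand{\ep}{\end{prop}}
\newcommand{\bth}{\begin{thm}}
\renewcommand{\eth}{\end{thm}}
\newcommand{\bpf}{\begin{proof}}
\newcommand{\epf}{\end{proof}}

\begin{document}

\begin{abstract}
We determine the cofibrant objects of Gaucher's model category of flows
and of its mixed and Hurewicz variants, which we construct over compactly
generated spaces. A flow is cofibrant if and only if its execution paths
factor uniquely into indecomposable ones, its composition law is a quotient
map onto a neighborhood deformation retract of the path space, and the path
space is cofibrant. The cofibrations with cofibrant domain are determined as
well. We also prove that the S-homotopy extension property, the S-homotopy
lifting property and the S-homotopy equivalences do not define a model
structure.
\end{abstract}

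\maketitle

\tableofcontents

\section{Cofibrant models of concurrent processes}

A \textit{flow} is a small topologically enriched category without identity
maps. Its objects are the states of a concurrent process and its morphisms
are the execution paths. Flows were introduced by P. Gaucher in
\cite{model3}. The main theorem of that paper provides a model structure,
now called the \textit{q-model structure}, in which every flow is fibrant
and in which homotopy equivalence of cofibrant flows is S-homotopy
equivalence. The cofibrant flows are described there only as the retracts of
cell complexes. To apply the theorem to a given flow, one therefore looks
for a cellular decomposition, as is done for instance in \cite{chain}.

Two further model structures, the \textit{m-model structure} and the
\textit{h-model structure}, are constructed in \cite{six}. The method
requires local presentability, so it applies to $\Delta$-generated spaces
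and not to the compactly generated spaces of \cite{model3}. These structures
have more cofibrant objects, and thus they extend the range of the
comparison with S-homotopy. But that range was not identified: the
characterization of the h-cofibrant flows is left as an open problem in the
introduction of \cite{six}. Necessary conditions are known in the two other
cases, since the path space functor preserves q-cofibrancy
\cite{leftproper} and m-cofibrancy \cite{six}.

The closest earlier criterion that we know is stated in
\cite[Appendix~A]{branching} for \textit{non-associative} flows. For
simplicial categories \cite[Section~16.2]{Riehl} and for strict
$\omega$-categories \cite{Metayer}, the cofibrant objects are the free ones.
In these two settings, as for Reedy diagrams, one can argue by induction on
a dimension. A flow comes with no dimension, and in the presence of loops a
family of indecomposable paths may converge to composites of its own
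members.

The purpose of this paper is to prove the following strengthening of the
main theorem of \cite{model3}. Let $\P X$ be the space of execution paths of
a flow $X$, let $\P^{(2)}X$ be the space of composable pairs, and let
$\Dec X\subset \P X$ be the set of \textit{decomposable} paths $x*y$. The
\textit{latching map} $\ell_i:L(i)\to\P X$ of a morphism $i:A\to X$ is
induced by $i$ and by the composition law, $L(i)$ being the quotient of
$\P A\sqcup\P^{(2)}X$ by the identifications $(x*y,z)=(x,y*z)$ and
$(ia,ia')=a*a'$.

\bth\label{main}
Work with compactly generated spaces, with $\Delta$-generated spaces, or
with $\Delta$-Hausdorff $\Delta$-generated spaces. Let $r\in\{q,m,h\}$.
The category of flows has a model structure with the following properties.
\begin{enumerate}
\item The weak equivalences are the morphisms which are bijective on states
and induce $r$-weak equivalences between the spaces of execution paths. The
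fibrations are the morphisms inducing $r$-fibrations between these spaces.
Every flow is fibrant.
\item A flow $X$ is cofibrant if and only if:
\begin{itemize}
\item[(F)] every execution path is in exactly one way a composite of
indecomposable paths;
\item[(Q)] the composition law $\P^{(2)}X\to\Dec X$ is a quotient map;
\item[(N)] $(\P X,\Dec X)$ is a NDR pair;
\item[(C$_r$)] the space $\P X$ is $r$-cofibrant.
\end{itemize}
\item If $A$ is cofibrant, then $i:A\to X$ is a cofibration if and only if
$X$ satisfies these four conditions and $\ell_i$ is the inclusion of a NDR
pair.
\item If $X$ satisfies these four conditions, then for every flow $Y$ the
morphisms from $X$ to $Y$ in the homotopy category are the S-homotopy
classes of morphisms of flows. Two flows satisfying these conditions are
weakly equivalent if and only if they are S-homotopy equivalent.
\end{enumerate}
\eth

Condition (C$_h$) always holds, and (C$_m$) says that $\P X$ has the
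homotopy type of a CW-complex. The case $r=q$ describes the cofibrant
objects of \cite{model3}, and the case $r=h$ solves the problem of
\cite{six} for flows. The main step is the construction, out of a NDR
structure, of a continuous additive function $\P X\to[1,\infty)$. We call it
a \textit{duration}. It replaces the missing dimension.

One could hope to get rid of cofibrancy altogether by a literal analogue of
Str{\o}m's theorem \cite{Strom72}, with the S-homotopy equivalences as weak
equivalences. A model structure with these weak equivalences is considered
in \cite{stromflow}; see \cite{BR} and \cite{chain} for its construction
over $\Delta$-generated spaces. Its cofibrations are the strong cofibrations
in the sense of \cite{SV}. It is asked in \cite[Section~7]{stromflow}
whether they include all morphisms with the S-homotopy extension property.
Theorem~\ref{nostrom} shows that they do not, and that the literal analogue
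of Str{\o}m's theorem is false for flows.

\section{Outline of the paper}

Section~\ref{prelim} fixes the conventions and proves some point-set
statements. Section~\ref{existence} constructs the h-model structure and the
m-model structure. Section~\ref{latching} shows that the latching map of a
cofibration is a cofibration. The converse occupies
Section~\ref{durations}, where durations are constructed, and
Section~\ref{induction}, where they are used to solve lifting problems.
Section~\ref{free} proves that cofibrant flows have unique factorizations.
Theorem~\ref{main} is proved in Section~\ref{final}, which also contains
examples. Section~\ref{necessity} shows that the criterion for cofibrations
fails for arbitrary domains. Section~\ref{strom} contains the counterexample
concerning the S-homotopy extension property.

\section{Warning}

Two results on flows are used without proof: the existence of the q-model
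structure, and the fact that a q-cofibrant flow has a q-cofibrant path space
(Theorem~\ref{known}). Assertion (1) of Theorem~\ref{main} is new only for
$r\in\{m,h\}$ over compactly generated spaces. Cofibrant objects are
characterized without any hypothesis. The q-cofibrations and the
h-cofibrations are characterized whenever the domain admits a duration
(Theorem~\ref{criterion}), which is weaker than being cofibrant. No
description of the cofibrations with arbitrary domain is claimed.

\section{Spaces and flows}\label{prelim}

\subsection{Reminder about topological spaces}

The category $\top$ is any of the three categories of Theorem~\ref{main}.
Compactly generated means weak Hausdorff $k$-space. The first and the third
category are called the \textit{separated cases}. Let $I=[0,1]$. We use the
following standard facts, for which we refer to \cite[Section~4]{model3},
\cite[Section~2 and Appendix~B]{leftproper} and \cite[Section~4]{six}.

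The category $\top$ is complete, cocomplete and cartesian closed, with
internal hom $\ttop(-,-)$. The underlying set functor preserves limits, and
$Z\p I$ has the product topology. A subset of a space is given the
Kelleyfication of the relative topology. For an open subset, or a retract of
an open subset, this is the relative topology itself. Pushouts along closed
inclusions and transfinite compositions of closed inclusions have the final
topology. A coequalizer is the quotient, with the final topology, by the
smallest equivalence relation containing the prescribed pairs; in the
separated cases one takes the smallest closed one. In the separated cases,
diagonals are closed.

A pair $(Z,B)$ is a \textit{NDR pair} if there are continuous maps
$u:Z\to I$ and $H:Z\p I\to Z$ such that $B=u^{-1}(0)$, $H(z,0)=z$,
$H(b,t)=b$ for $b\in B$, and $H(z,1)\in B$ whenever $u(z)<1$. We then write
$\rho=H(-,1):\{u<1\}\to B$ for the associated retraction.

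The category $\top$ has three model structures, in which all objects are
fibrant. The q-model structure has the weak homotopy equivalences and the
Serre fibrations. The h-model structure has the homotopy equivalences and
the Hurewicz fibrations, and its cofibrations are the inclusions of NDR
pairs. Both are monoidal for the cartesian product. The m-model structure
has the weak homotopy equivalences and the Hurewicz fibrations, and its
cofibrant objects are the spaces of the homotopy type of a CW-complex. Every
q-cofibration is a m-cofibration, and every m-cofibration is a
h-cofibration.

In any model category, by taking pullbacks, a map $B\to Z$ is a cofibration
if and only if, for every trivial fibration $E\to Z$, every lift $B\to E$
extends to a section. For spaces and $r\in\{q,h\}$, two such extensions are
homotopic relative to $B$ through sections, because the pushout product of a
$r$-cofibration with $\{0,1\}\subset I$ is a $r$-cofibration.

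\subsection{Restriction to open subsets}

The case $r=h$ of the next statement is due to Dold \cite{Dold68}.

\bp\label{restrict}
Let $r\in\{q,h\}$. Let $B\subset Z$ be a $r$-cofibration, let $w:Z\to I$ be
continuous and let $V=\{w>0\}$. Then $B\cap V\subset V$ is a
$r$-cofibration.
\ep

\bpf
Let $r=q$. The space $Z$ is a retract under $B$ of a relative cell complex.
By composing $w$ with the retraction, we may suppose that $B\subset Z$ is a
relative cell complex. Final topologies restrict to open subsets. So
$B\cap V\subset V$ is a transfinite composition of pushouts of inclusions
$O\cap\mathbf{S}^{n-1}\subset O$ with $O$ open in $\mathbf{D}^n$. Such an
$O$ is a smooth manifold with boundary $O\cap\mathbf{S}^{n-1}$. It can be
triangulated, so these inclusions are q-cofibrations.

Let $r=h$ and let $(u,H)$ be a NDR structure. The function
$\nu(z)=\min_{t\in I}w(H(z,t))$ is continuous. On $V$, put
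$v=\min(1,\max(u,2-2\nu/w))$. Then $v^{-1}(0)=B\cap V$. If $v(z)<1$, then
$u(z)<1$ and $H(\{z\}\p I)\subset V$. Hence $\min(1,2v)$ and
$(z,t)\mapsto H(z,t\min(1,2-2v(z)))$ form a NDR structure on $(V,B\cap V)$.
\epf

The next statement should be compared with \cite{Ronan}. Its proof uses
Str{\o}m's reparametrization \cite{Strom66}.

\bp\label{hq}
Let $(Z,B)$ be a NDR pair with $Z$ q-cofibrant. Then $B\subset Z$ is a
q-cofibration.
\ep

\bpf
Let $E\to Z$ be a trivial q-fibration and let $\tau$ be a section over $B$.
The space $N=\{u<1\}$ is q-cofibrant by Proposition~\ref{restrict}. Define
$G:N\p I\to Z$ by $G(z,t)=H(z,1-\min(1,t/u(z)))$ for $z\notin B$ and by
$G(b,t)=b$ for $b\in B$. It is continuous because $H$ is stationary on $B$
and $I$ is compact. Since $N\p\{0\}\subset N\p I$ is a trivial
q-cofibration, $G$ has a lift $\widetilde G$ starting at $\tau\rho$. Then
$s_1(z)=\widetilde G(z,u(z))$ is a section over $N$ which extends $\tau$.
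Choose a section $s_0$ over $Z$, and a homotopy $K$ through sections over
$N$ from $s_1$ to $s_0$. The section equal to $K(z,\min(1,2u(z)))$ on $N$
and to $s_0$ on $\{u>1/2\}$ extends $\tau$.
\epf

\bp\label{quotient}
Let $\pi:\Sigma\to L$ be a coequalizer in $\top$ and let $V\subset L$ be
open. Let $\tau:\pi^{-1}(V)\to Z$ be a map of $\top$ which takes the same
value on both members of each prescribed pair lying over $V$. Then $\tau$
factors through a continuous map $V\to Z$.
\ep

\bpf
Say that $z$ and $z'$ are related if $\pi z=\pi z'$ and if moreover
$\tau z=\tau z'$ when $\pi z\in V$. This is an equivalence relation on
$\Sigma$ containing the prescribed pairs. In the separated cases it is
closed: its complement is the union of $\{\pi z\neq\pi z'\}$ and of the open
subset $\{\tau z\neq\tau z'\}$ of $\pi^{-1}(V)\p\pi^{-1}(V)$. So $\tau$ is
constant on the fibers of $\pi$ in all cases. Finally $\pi^{-1}(V)\to V$ is
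a quotient map since $V$ is open.
\epf

\subsection{Reminder about flows}

A flow $X$ consists of a set of states $X^0$, of spaces
$\P_{\alpha,\beta}X$ for $\alpha,\beta\in X^0$, and of continuous and
associative composition maps
$*:\P_{\alpha,\beta}X\p\P_{\beta,\gamma}X\to\P_{\alpha,\gamma}X$. One puts
$\P X=\bigsqcup\P_{\alpha,\beta}X$. The category $\dtop$ of flows is
complete and cocomplete, and its limits are computed on the states and on
each space $\P_{\alpha,\beta}$. A morphism is \textit{synchronized} if it is
bijective on states. A topological semigroup is viewed as a flow with one
state.

\begin{nota}
The flow $Y^I$ has the same states as $Y$, the path spaces
$\ttop(I,\P_{\alpha,\beta}Y)$, and the pointwise composition law. For
$f:X\to Y$, let $N_f=X\p_YY^I$ be the pullback of $\ev_0:Y^I\to Y$ along
$f$.
\end{nota}

A \textit{S-homotopy} between two morphisms from $X$ to $Y$ is a morphism
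$X\to Y^I$ having them as endpoints \cite[Section~7]{model3}. This defines
the S-homotopy equivalences.

\bd\label{classes}
Let $r\in\{q,m,h\}$. A morphism $f:X\to Y$ is a {\rm $r$-fibration} if all
maps $\P_{\alpha,\beta}X\to\P_{f\alpha,f\beta}Y$ are $r$-fibrations. It is a
{\rm $r$-weak equivalence} if it is synchronized and all these maps are
$r$-weak equivalences. It is a {\rm $r$-cofibration} if it has the left
lifting property (LLP) with respect to the trivial $r$-fibrations.
\ed

A synchronized morphism $f$ is a trivial $r$-fibration if and only if $\P f$
is one. As for spaces, q-cofibrations are m-cofibrations, and m-cofibrations
are h-cofibrations. Every morphism $f:X\to Y$ factors functorially as the
S-homotopy equivalence $X\to N_f$ given by the constant paths, followed by
the h-fibration $\ev_1:N_f\to Y$.

\bth\label{known}
{\rm (Gaucher, \cite[Theorem~19.7]{model3} and \cite{leftproper})}
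For $r=q$, the classes of Definition~\ref{classes} form a model structure.
If $X$ is a q-cofibrant flow, then $\P X$ is a q-cofibrant space.
\eth

\section{The h-model structure and the m-model structure}\label{existence}

Following the point of view of Garner \cite{Garner} and of Barthel and Riehl
\cite{BR}, we treat trivial fibrations as maps equipped with operations. A
solution set argument then replaces local presentability.

\bp\label{factor}
Every morphism of flows $f:A\to Y$ factors functorially as a h-cofibration
followed by a trivial h-fibration.
\ep

\bpf
Let $\mathcal{A}(f)$ be the following category. An object is a factorization
of $f$ through a morphism $p:E\to Y$ which is the identity on states,
together with continuous maps
\[\sigma:\P Y\to\P E,\quad \kappa:\P E\p I\to\P E,\quad
\lambda:\bigl(\P E\p_{\P Y}\ttop(I,\P Y)\bigr)\p I\to\P E\]
such that
\begin{gather*}
p\sigma=\id,\qquad \kappa(e,0)=e,\qquad \kappa(e,1)=\sigma p(e),\qquad
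p\kappa(e,t)=p(e),\\
\lambda(e,\gamma,0)=e,\qquad p\lambda(e,\gamma,t)=\gamma(t).
\end{gather*}
No compatibility with the composition law is required. These data make $p$ a
trivial h-fibration. The morphisms are the morphisms of flows under $A$ and
over $Y$ which commute with $\sigma$, $\kappa$ and $\lambda$.

This category is locally small and complete, the limits being computed on
path spaces in $\top/\P Y$. Given an object $E$, consider the smallest
subset of $\P E$ which contains the images of $\P A$ and of $\sigma$ and
which is stable under $*$, under all $\kappa(-,t)$ and under all
$\lambda(-,\gamma,t)$. It defines a subobject of $E$, and its cardinality is
bounded by a cardinal depending only on $f$. Up to isomorphism, the objects
satisfying this bound form a set. So $\mathcal{A}(f)$ has an initial object
$E_f$ by Freyd's theorem \cite[Section~V.6, Theorem~1]{MacLane}.

Let $p':E'\to E_f$ be a trivial h-fibration under $A$. We may suppose that
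it is the identity on states. Lift $\sigma$ to $\sigma':\P Y\to\P E'$. Lift
$(e,t)\mapsto\kappa(p'e,t)$ to a map $\kappa'$ with the prescribed values
$e$ and $\sigma'pp'(e)$ at $t=0$ and $t=1$. Lift
$(e,\gamma,t)\mapsto\lambda(p'e,\gamma,t)$ to a map $\lambda'$ with the
prescribed value $e$ at $t=0$. These lifts exist because
$\varnothing\subset Z$, $Z\p\{0,1\}\subset Z\p I$ and
$Z\p\{0\}\subset Z\p I$ are h-cofibrations for every space $Z$. Now $p'$ is
a morphism of $\mathcal{A}(f)$ whose target is initial. So it has a section
under $A$. Therefore $A\to E_f$ is a h-cofibration.

Finally consider a commutative square from $f$ to $f':A'\to Y'$. The
operations of $E_{f'}$ make $Y\p_{Y'}E_{f'}$ an object of $\mathcal{A}(f)$.
This yields $E_f\to E_{f'}$, and the uniqueness of morphisms out of an
initial object gives the functoriality.
\epf

\bth\label{three}
For $r\in\{q,m,h\}$, the classes of Definition~\ref{classes} form a model
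structure in which every flow is fibrant. If $X$ is $r$-cofibrant, then two
morphisms from $X$ to $Y$ are homotopic for this model structure if and only
if they are S-homotopic.
\eth

\bpf
Let $r=h$. The two-out-of-three axiom and the retract axiom are clear. One
factorization is given by Proposition~\ref{factor}. The other one is
obtained by applying this proposition to $X\to N_f$.

It remains to lift a trivial h-cofibration $i:A\to B$ against a h-fibration
$p:E\to Y$, given $a:A\to E$ and $b:B\to Y$ with $pa=bi$. The trivial
h-fibration $N_i\to B$ has a section under $A$. This section consists of a
retraction $g:B\to A$ and of a S-homotopy $H$ from $ig$ to $\id_B$ which is
constant on $A$. The morphism $E^I\to N_p$ is a trivial h-fibration, since
the h-model structure of $\top$ is monoidal. So $(ag,bH):B\to N_p$ lifts to
a morphism $K:B\to E^I$ whose restriction to $A$ is the constant S-homotopy
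at $a$. Then $\ev_1K$ is the required lift.

Cole's theorem \cite[Theorem~2.1]{Cole} states that two model structures
with $\mathcal{W}_1\subset\mathcal{W}_2$ and
$\mathcal{F}_1\subset\mathcal{F}_2$ give rise to a model structure with weak
equivalences $\mathcal{W}_2$ and fibrations $\mathcal{F}_1$. Applied to the
h-model structure and the q-model structure, it settles the case $r=m$.

In the three cases, all flows are fibrant because all spaces are, and
$Y\to Y^I\to Y\p Y$ is a weak equivalence followed by a fibration. Homotopy
from a cofibrant object to a fibrant object can be tested on any such path
object \cite[Section~1.2]{Hovey}. This proves the last assertion.
\epf

\section{The latching map of a morphism of flows}\label{latching}

\bd
Let $i:A\to X$ be a morphism of flows, not necessarily synchronized. The
{\rm latching space} $L(i)$ is the coequalizer in $\top$ obtained from
$\P A\sqcup\P^{(2)}X$ by prescribing the identifications
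\[[x*y,z]=[x,y*z],\qquad [ia,ia']=[a*a']\]
for all composable triples $(x,y,z)$ of $X$ and all composable pairs
$(a,a')$ of $A$. The {\rm latching map} $\ell_i:L(i)\to\P X$ is defined by
$\ell_i[a]=ia$ and $\ell_i[x,y]=x*y$. For $A=\varnothing$, we write $L(X)$
and $\ell_X$.
\ed

\bp\label{necessary}
If $i$ is a $r$-cofibration of flows, then $\ell_i$ is a $r$-cofibration of
spaces.
\ep

\bpf
Let $p:Z\to\P X$ be a trivial $r$-fibration of spaces and let
$\tau:L(i)\to Z$ satisfy $p\tau=\ell_i$. Define a flow $E$ by $E^0=X^0$,
$\P_{\alpha,\beta}E=p^{-1}(\P_{\alpha,\beta}X)$ and
\[z*z'=\tau[pz,pz'].\]
One has $p(z*z')=pz*pz'$. So the first family of identifications says that
this law is associative, and $p:E\to X$ is a trivial $r$-fibration of flows.
The second family says that $a\mapsto\tau[a]$ defines a morphism $A\to E$
over $X$. Hence there is a section $s:X\to E$ under $A$. It satisfies
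$s(ia)=\tau[a]$ and $s(x*y)=s(x)*s(y)=\tau[x,y]$. Thus $s\ell_i=\tau$.
\epf

The converse needs a further hypothesis. The latching map of the terminal
flow $\mathbf{1}$ is a homeomorphism, and yet $\mathbf{1}$ is not cofibrant
by Proposition~\ref{extend} below.

\section{Construction of a duration}\label{durations}

\bd
A {\rm duration} on a flow $X$ is a continuous map $c:\P X\to[1,\infty)$
such that $c(x*y)=c(x)+c(y)$. Equivalently, it is a morphism from $X$ to the
semigroup $\T=([1,\infty),+)$.
\ed

If $c$ is a duration, then a path $x$ is a composite of at most $c(x)$
paths. So it is a composite of indecomposable paths. Any flow without loops
and with finitely many states has a duration: number the states so that all
paths go upwards, and take the difference between the numbers of the target
and of the source.

\bp\label{extend}
Let $i:A\to X$ be a h-cofibration. Then every duration on $A$ extends to
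$X$. In particular, every h-cofibrant flow has a duration.
\ep

\bpf
The morphism $\T\to\mathbf{1}$ is a trivial h-fibration.
\epf

The key point is that the same conclusion can be drawn from the latching
map.

\bth\label{duration}
Let $i:A\to X$ be a morphism such that $\ell_i$ is a h-cofibration. Suppose
that every execution path of $X$ is a composite of paths which are
indecomposable or belong to $i(\P A)$. Then for every duration $c_A$ on $A$,
there is a duration $c$ on $X$ with $ci=c_A$.
\eth

\bpf
Identify $L=L(i)$ with a subspace of $\P X$, and let $u$ and $\rho$ come
from a NDR structure. For a continuous map $g:L\to[1,\infty)$, define
$\widehat g:\P X\to[1,\infty)$ by
\[\widehat g(x)=\begin{cases}
\min\bigl(1/u(x),\,g(\rho x)\bigr)&\hbox{if }u(x)<1,\\
1&\hbox{if }u(x)=1,\end{cases}\]
with $1/0=\infty$. One has $1\leq\widehat g\leq 1/u$, so $\widehat g$ is
continuous also at the points where $u=1$. It extends $g$. The operation
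$g\mapsto\widehat g$ commutes with the truncation $\min(n,-)$ for every
$n\geq1$. We shall use repeatedly the identity
\begin{equation}\label{trunc}
\min\bigl(n+1,\min(n,v)+w\bigr)=\min(n+1,v+w)\qquad\hbox{for }v,w\geq1.
\end{equation}

We construct continuous maps $g_n:L\to[1,n]$ for $n\geq1$ such that, with
$c_n=\widehat{g_n}$,
\begin{equation}\label{hyp}
g_n[a]=\min(n,c_A(a)),\qquad g_n[x,y]=\min(n,c_n(x)+c_n(y)).
\end{equation}
Start with $g_1=1$. Given $g_n$, put
\[g_{n+1}[a]=\min(n+1,c_A(a)),\qquad
g_{n+1}[x,y]=\min(n+1,c_n(x)+c_n(y)).\]
Since $c_n$ extends $g_n$, formulas \eqref{hyp} and \eqref{trunc} show that
$(x*y,z)$ and $(x,y*z)$ both receive the value
$\min(n+1,c_n(x)+c_n(y)+c_n(z))$. They also show that $(ia,ia')$ and $a*a'$
both receive the value $\min(n+1,c_A(a)+c_A(a'))$. So $g_{n+1}$ is well
defined and continuous. By \eqref{hyp} one has $\min(n,g_{n+1})=g_n$, hence
$\min(n,c_{n+1})=c_n$. Together with \eqref{trunc}, this gives \eqref{hyp}
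for $n+1$.

Let $c=\sup_nc_n:\P X\to[1,\infty]$. Then $\min(n,c)=c_n$ for all $n$.
Letting $n$ tend to infinity in \eqref{hyp} gives $c(ia)=c_A(a)$ and
$c(x*y)=c(x)+c(y)$. Moreover $c\leq1/u$. An indecomposable path $x$ which is
not in $i(\P A)$ is not in $L$, so $u(x)>0$ and $c(x)$ is finite. By the
hypothesis on $X$ and by additivity, $c$ is finite everywhere. The open sets
$\{c_n<n\}$ therefore cover $\P X$, and $c=c_n$ on the $n$-th one. So $c$ is
continuous.
\epf

\section{Lifting by induction on the duration}\label{induction}

The way in which sections are patched in the next proof goes back to Dold
\cite{Dold63}.

\bth\label{sufficient}
Let $r\in\{q,h\}$. Let $i:A\to X$ be a morphism such that $\ell_i$ is a
$r$-cofibration and such that $X$ has a duration. Then $i$ is a
$r$-cofibration.
\eth

\bpf
Let $p:E\to X$ be a trivial $r$-fibration, which we may suppose to be the
identity on states, and let $f:A\to E$ satisfy $pf=i$. Let $c$ be a duration
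on $X$. Put $U_t=\{c<t\}\subset\P X$ and $L_t=L(i)\cap U_t$. By
Proposition~\ref{restrict}, $L_t\subset U_t$ is a $r$-cofibration. Call
\textit{$t$-section} a continuous section $s$ of $\P p$ over $U_t$ such that
\[s(ia)=f(a)\ \hbox{ if }ia\in U_t,\qquad
s(x*y)=s(x)*s(y)\ \hbox{ if }x*y\in U_t.\]
We claim that for every $t$-section $s$ there is a $(t+1/2)$-section which
agrees with $s$ on $U_{t-1/2}$.

If $x*y\in U_{t+1}$, then $x$ and $y$ belong to $U_t$. So the formulas
\[\tau[a]=f(a),\qquad\tau[x,y]=s(x)*s(y)\]
define a continuous map on the part of $\P A\sqcup\P^{(2)}X$ lying over
$U_{t+1}$. If $x*y*z\in U_{t+1}$, then $x*y$ and $y*z$ belong to $U_t$, so
$(x*y,z)$ and $(x,y*z)$ are both sent to $s(x)*s(y)*s(z)$. Similarly
$(ia,ia')$ and $a*a'$ are both sent to $f(a)*f(a')$. By
Proposition~\ref{quotient}, $\tau$ is a continuous section over $L_{t+1}$.
It agrees with $s$ on $L_t$.

Extend $\tau$ to a section $\overline s$ over $U_{t+1}$. Over $U_t$, choose
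a homotopy $K$ through sections from $s$ to $\overline s$, relative to
$L_t$. Let $\chi:\R\to I$ be continuous, equal to $0$ on $(-\infty,t-1/2]$
and to $1$ on $[t-1/4,\infty)$. Define a section $s'$ over $U_{t+1}$ by
\[s'(x)=\begin{cases}K\bigl(x,\chi(c(x))\bigr)&\hbox{if }c(x)<t,\\
\overline s(x)&\hbox{if }c(x)>t-1/4.\end{cases}\]
It is continuous, it agrees with $\tau$ on $L_{t+1}$, and it agrees with $s$
on $U_{t-1/2}$. In particular $s'(ia)=f(a)$ for $ia\in U_{t+1}$. If
$x*y\in U_{t+1/2}$, then $x$ and $y$ belong to $U_{t-1/2}$, and therefore
\[s'(x*y)=\tau[x,y]=s(x)*s(y)=s'(x)*s'(y).\]
So the restriction of $s'$ to $U_{t+1/2}$ proves the claim.

Since $U_1$ is empty, there is a $1$-section. The claim provides
$t$-sections $s_t$ for $t=1,3/2,2,\dots$ such that $s_{t'}=s_t$ on
$U_{t-1/2}$ for all $t'\geq t$. The open sets $U_{t-1/2}$ cover $\P X$. So
these restrictions glue to a morphism of flows $s:X\to E$ with $ps=\id_X$
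and $si=f$.
\epf

\bth\label{criterion}
Let $r\in\{q,h\}$. Let $A$ be a flow having a duration and let $i:A\to X$ be
a morphism. The following conditions are equivalent:
\begin{enumerate}
\item $i$ is a $r$-cofibration;
\item $\ell_i$ is a $r$-cofibration and $X$ has a duration;
\item $\ell_i$ is a $r$-cofibration and every execution path of $X$ is a
composite of paths which are indecomposable or belong to $i(\P A)$.
\end{enumerate}
\eth

\bpf
Propositions~\ref{necessary} and~\ref{extend} show that (1) implies (2). The
converse is Theorem~\ref{sufficient}. We have already observed that (2)
implies (3). The converse is Theorem~\ref{duration}.
\epf

\begin{cor}\label{absolute}
Let $r\in\{q,h\}$. A flow $X$ is $r$-cofibrant if and only if $\ell_X$ is a
$r$-cofibration and every execution path is a composite of indecomposable
paths.
\end{cor}

\section{Unique factorization in a cofibrant flow}\label{free}

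In the separated cases, the latching space could a priori identify more
pairs than the corresponding quotient of sets. So we do not deduce condition
(F) from the injectivity of $\ell_X$. We use instead an explicit trivial
h-fibration. It is inspired by the fibration with which Str{\o}m proves that
his cofibrations are closed \cite[Proposition~1]{Strom72}.

\bp\label{cover}
For every flow $X$, there is a trivial h-fibration $E\to X$ such that $E$
satisfies {\rm (F)}.
\ep

\bpf
We may suppose that $\P X$ is not empty. Let $C=(\P X\p I)/(\P X\p\{0\})$ be
the cone, with points $x\wedge s$ and apex $o$. Let $K$ be the topological
monoid of Moore loops of $C\p[0,\infty)$ based at $(o,0)$. It is
contractible, since $C\p[0,\infty)$ deformation retracts onto $(o,0)$. For
$x\in\P X$, $k\in K$ and $t\in I$, let $\theta(x,k,t)\in K$ be the
concatenation of the following four Moore paths:
\begin{itemize}
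\item $s\mapsto(x\wedge s,s)$ for $0\leq s\leq t$;
\item $s\mapsto(x\wedge(t-s),t)$ for $0\leq s\leq t$;
\item the loop $k$, with $t$ added to its second coordinate;
\item $s\mapsto(o,t-s)$ for $0\leq s\leq t$.
\end{itemize}
The map $\theta$ is continuous and $\theta(x,k,0)=k$. For $t>0$, the second
coordinate of $\theta(x,k,t)$ vanishes only at the two ends of the loop, and
the germ of the loop at $0$ determines $x$.

Let $G$ be the set of all pairs $(x,\theta(x,k,t))$ with $t>0$. Let $E$ be
the subflow of $X\p K$ which has all the states and whose execution paths
are the composites of elements of $G$. Consider such a composite
$(x_1*\dots*x_n,k_1\cdots k_n)$. The zeros of the second coordinate of
$k_1\cdots k_n$ determine $n$ and the loops $k_j$, and $k_j$ determines
$x_j$. So the expression as a composite of elements of $G$ is unique. Hence
$G$ is the set of indecomposable paths of $E$, and $E$ satisfies (F).

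The projection $\P E\to\P X$ is a Hurewicz fibration, a path lifting
function being given by
\[((x,k),\gamma,t)\longmapsto\bigl(\gamma(t),\theta(\gamma(t),k,t)\bigr).\]
The homotopy $(x,k,t)\mapsto(x,\theta(x,k,t))$ of $\P X\p K$ starts at the
identity, preserves $\P E$ and ends in $\P E$. So the inclusion
$\P E\subset\P X\p K$ is a homotopy equivalence. Since $K$ is contractible,
the projection is a homotopy equivalence too.
\epf

What remains is the classical argument showing that a retract of a free
semigroup is free (cf. \cite{Metayer}).

\begin{cor}\label{unique}
Every h-cofibrant flow satisfies {\rm (F)}.
\end{cor}

\bpf
Factorizations exist by Corollary~\ref{absolute}. Let $s$ be a section of
the morphism $p:E\to X$ of Proposition~\ref{cover}. If $s(x)=e*e'$, then
$x=pe*pe'$. So $s$ preserves indecomposable paths. Two factorizations of a
path of $X$ into indecomposable paths therefore have the same image under
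$s$, term by term. They are equal since $s$ is one-to-one.
\epf

\section{Characterization of the cofibrant flows}\label{final}

\bp\label{hcase}
A flow is h-cofibrant if and only if it satisfies {\rm (F)}, {\rm (Q)} and
{\rm (N)}.
\ep

\bpf
Let $X$ be h-cofibrant. It satisfies (F) by Corollary~\ref{unique}. By
Proposition~\ref{necessary}, $\ell_X$ is a homeomorphism onto its image
$\Dec X$, and (N) holds. Since $\P^{(2)}X\to L(X)$ is a quotient map, (Q)
holds.

Conversely, suppose that the three conditions hold. Let $x*y=x'*y'$. By (F),
either the two pairs are equal or, after exchanging them if necessary, one
has $x=x'*w$ and $y'=w*y$ for some $w$. In both cases $[x,y]=[x',y']$. So
the quotient maps from $\P^{(2)}X$ to $L(X)$ and to $\Dec X$ have the same
fibers, and $\ell_X$ is a homeomorphism onto $\Dec X$. It is a h-cofibration
by (N). Hence $X$ is h-cofibrant by Corollary~\ref{absolute}.
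\epf

\bp\label{compare}
Let $r\in\{q,m,h\}$ and let $A$ be a $r$-cofibrant flow. A morphism
$i:A\to X$ is a $r$-cofibration if and only if it is a h-cofibration and
$\P X$ is $r$-cofibrant.
\ep

\bpf
There is nothing to prove for $r=h$. Let $r=q$. The conditions are necessary
by Theorem~\ref{known}. If they hold, then $\ell_i$ is a h-cofibration by
Proposition~\ref{necessary}, hence a q-cofibration by Proposition~\ref{hq}.
The flow $X$ is h-cofibrant, so it has a duration. Thus $i$ is a
q-cofibration by Theorem~\ref{sufficient}.

Let $r=m$. We first check that a m-cofibrant flow $X$ has a m-cofibrant path
space, as in \cite{six}. Choose a q-weak equivalence $g:Q\to X$ with $Q$
q-cofibrant. Then $N_g\to X$ is a trivial m-fibration, so $\P X$ is a
retract of $\P N_g$. The latter space is homotopy equivalent to $\P Q$, so
it is m-cofibrant by Theorem~\ref{known}. The conditions are therefore
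necessary. If they hold, factor $i$ as a m-cofibration $A\to X'$ followed by
a trivial m-fibration $p:X'\to X$. Both $\P X'$ and $\P X$ are m-cofibrant,
so $p$ is a trivial h-fibration by Whitehead's theorem. Hence $i$ has the
LLP with respect to $p$, and it is a retract of $A\to X'$.
\epf

\bpf[Proof of Theorem~\ref{main}]
Assertion (1) is contained in Theorem~\ref{three}. Assertion (2) follows
from Proposition~\ref{hcase} and from Proposition~\ref{compare} with
$A=\varnothing$. The conditions of (3) are necessary by (2) and by
Proposition~\ref{necessary}. If they hold, then $X$ has a duration, so $i$
is a h-cofibration by Theorem~\ref{sufficient}, and then a $r$-cofibration
by Proposition~\ref{compare}. Assertion (4) follows from (2), from
Theorem~\ref{three} and from the description of the homotopy category of a
model category \cite[Theorem~1.2.10]{Hovey}.
\epf

\begin{nota}
Given a continuous map $\mu:U\p V\to W$, let $\langle U,V,W\rangle$ be the
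flow with states $0,1,2$, with $\P_{0,1}=U$, $\P_{1,2}=V$, $\P_{0,2}=W$ and
no other paths, and with composition law $\mu$.
\end{nota}

None of the conditions can be omitted. The terminal flow violates only (F).
The flow $\langle[0,1),\{*\},\mathbf{S}^1\rangle$ defined by a continuous
bijection violates only (Q). The flow $\langle(0,1),\{*\},[0,1]\rangle$
defined by the inclusion violates only (N). The flow
$\glob(Z)$, which has two states and the space $Z$ of paths from one to the
other, violates only (C$_r$) when $Z$ is not $r$-cofibrant.

Here is an example with loops. Let $\phi:Z\to Z$ be continuous. Consider the
flow with two states such that $\P_{0,0}$ is the free semigroup on one
generator $a$, $\P_{0,1}=Z$ and $a*z=\phi(z)$. Its latching map is the sum
of $\phi$ and of an inclusion of discrete spaces. By
Corollary~\ref{absolute}, for $r\in\{q,h\}$, this flow is $r$-cofibrant if
and only if $\phi$ is a $r$-cofibration and
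$\bigcap_n\phi^n(Z)=\varnothing$. No cellular structure on $Z$ has to be
given.

\section{About the hypothesis on the domain}\label{necessity}

Theorem~\ref{criterion} is false for an arbitrary domain, even if one adds
to condition (3) that $X$ is free over $A$.

\bp
There is a morphism $i:A\to X$ which is not a h-cofibration, although
$\ell_i$ is a q-cofibration and although $X$, once the topology is
forgotten, is obtained from $A$ by freely adding indecomposable paths.
\ep

\bpf
Let $A$ have the states $0$ and $1$ and a single path $e=e*e$ from $0$ to
$0$. Let $I^\delta$ be the set $I$ with the discrete topology, its points
being written $z^\delta$. Let $X$ be obtained by adding
$\P_{0,1}X=I^\delta\sqcup I$, with $e*z^\delta=e*z=z$. Algebraically, $X$ is
freely generated over $A$ by $I^\delta$. The latching map is the inclusion
of $\{e\}\sqcup I$ into $\P X$, which is a q-cofibration.

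Choose a discontinuous function $\psi:I\to\R$. Let $E$ be obtained from $A$
by adding $\P_{0,1}E=\P_{0,1}X\p\R$, with $e*(z^\delta,v)=(z,\psi(z))$ and
$e*(z,v)=(z,v)$. The projection $E\to X$ is a trivial h-fibration under $A$.
A section $s$ would satisfy $s(z)=e*s(z^\delta)=(z,\psi(z))$, so it would
not be continuous.
\epf

\section{Why not the S-homotopy extension property~?}\label{strom}

A synchronized morphism has the \textit{S-homotopy extension property}
\cite[Section~9]{model3} if it has the LLP with respect to
$\ev_0:Y^I\to Y$ for every flow $Y$. Call \textit{S-fibration} a morphism
$p:E\to B$ with the S-homotopy lifting property for all flows. This means
that $E^I\to N_p$ has a section in $\dtop$. The \textit{strong
cofibrations} are the morphisms having the LLP with respect to the
S-fibrations which are S-homotopy equivalences.

\bth\label{nostrom}
There are a S-homotopy equivalence $j:A\to X$ with the S-homotopy extension
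property and a S-fibration $p$ such that $j$ does not have the LLP with
respect to $p$. The morphism $j$ is not a strong cofibration. The flows $A$
and $X$ have three states and their path spaces are compact polyhedra.
\eth

\bpf
\textit{The morphism $j$.} Let $W$ be the quotient of $[-1,1]\p I$ by the
identifications $(x,1)=(-x,1)$. Let $X=\langle[-1,1],I,W\rangle$, and let
$j$ be the inclusion of $A=\langle\{0\},\{0\},\{(0,0)\}\rangle$. A morphism
$X\to Y$ is a pair of continuous maps $a:[-1,1]\to\P_{\alpha,\beta}Y$ and
$b:I\to\P_{\beta,\gamma}Y$ such that
\begin{equation}\label{relation}
a(x)*b(1)=a(-x)*b(1)\qquad\hbox{for all }x.
\end{equation}
A S-homotopy starting at its restriction to $A$ is a pair of paths $a'$ and
$b'$ starting at $a(0)$ and $b(0)$. Put $y_t=(1+t)y-t$ and
\[a_t(x)=\begin{cases}a(x-t\sgn x)&\hbox{if }|x|\geq t,\\
a'(t-|x|)&\hbox{if }|x|\leq t,\end{cases}\qquad
b_t(y)=\begin{cases}b(y_t)&\hbox{if }y_t\geq0,\\
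b'(-y_t)&\hbox{if }y_t\leq0.\end{cases}\]
Since $b_t(1)=b(1)$, each pair $(a_t,b_t)$ satisfies \eqref{relation}. This
proves the S-homotopy extension property. Now let $(a,b)$ represent
$\id_X$. The pairs $(x\mapsto a((1-t)x),\,b)$, followed by the pairs
$(x\mapsto a(0),\,y\mapsto b((1-t)y))$, satisfy \eqref{relation}. They form
a S-homotopy, constant on $A$, from $\id_X$ to a retraction onto $A$.

\textit{An invariant closed set.} Let $Z$ be the space of nondecreasing
continuous functions $I\to[0,\infty)$ which vanish on a neighborhood of $0$,
with the uniform distance. The metric spaces below are Kelleyfied if
necessary, which preserves the continuity of maps. Let
\[F=\{(w,f,g)\in I\p Z\p Z\mid
\exists s\in I,\ f(s)\geq s+w\hbox{ and }g(s)\geq s\}.\]
Such an $s$ is called a witness. The set $F$ is closed since $I$ is compact,
and it contains all triples with $w=0$. Let $d$ be the distance to $F$.

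For $0<t\leq1$, let $\eta_t\in Z$ be equal to $0$ on $[0,t/2]$, to $1$ on
$[t,1]$, and affine in between. Let $\eta_0=0$. For a path $\delta:I\to I$
and $t\in I$, put
\[\nu(\delta,t)=\delta(t)-\min_{[0,t]}\delta,\qquad
f^{\delta,t}=f+(t+\nu(\delta,t))\eta_t,\qquad g^t=g+t\eta_t.\]
These depend continuously on all variables, because the coefficients of
$\eta_t$ are continuous and vanish for $t=0$. We claim that
\begin{equation}\label{invariant}
(\delta(t),f^{\delta,t},g^t)\in F\quad\hbox{if }(\delta(0),f,g)\in F
\hbox{ or if }\delta\hbox{ has a zero in }[0,t].
\end{equation}
This is clear for $t=0$. Let $t>0$. In the second case
$\nu(\delta,t)=\delta(t)$, and $t$ is a witness. In the first case, let $s$
be a witness for $(\delta(0),f,g)$ and let $s'=\max(s,t)$. Then
\[f^{\delta,t}(s')\geq s+\delta(0)+t+\nu(\delta,t)\geq s'+\delta(t),\qquad
g^t(s')\geq s+t\geq s'.\]

\textit{The S-fibration $p$.} Let $B=\langle[-1,1],\{*\},I\rangle$ with
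$\mu(x,*)=|x|$. Let $E=\langle[-1,1]\p Z,\,Z,\,W'\rangle$, where
\begin{gather*}
W'=\{(w,f,g,\xi)\in I\p Z\p Z\p\R\mid |\xi|=d(w,f,g)\},\\
(x,f)*g=\bigl(|x|,f,g,\sgn(x)\,d(|x|,f,g)\bigr).
\end{gather*}
This composition law is continuous since $d(0,f,g)=0$. Let $p:E\to B$ be
given by the coordinates $x$ and $w$. Define path lifting functions on the
three path spaces by
\begin{align*}
((x,f),\omega,t)&\longmapsto\bigl(\omega(t),f^{|\omega|,t}\bigr),\\
(g,t)&\longmapsto g^t,\\
((w,f,g,\xi),\delta,t)&\longmapsto\bigl(\delta(t),f^{\delta,t},g^t,
\sgn(\xi)\,d(\delta(t),f^{\delta,t},g^t)\bigr),
\end{align*}
where $\omega$ is a path of $[-1,1]$ starting at $x$ and $\delta$ is a path
of $I$ starting at $w$. The third map is continuous at the points where
$\xi=0$, because the factor $d(\delta(t),f^{\delta,t},g^t)$ vanishes there
by \eqref{invariant}.

The compatibility with the composition law needs to be checked only on the
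last coordinate, for $\delta=|\omega|$ and $\xi=\sgn(x)\,d(|x|,f,g)$. It is
clear if $d(\delta(t),f^{\delta,t},g^t)=0$. Otherwise \eqref{invariant}
shows that $d(|x|,f,g)>0$ and that $\omega$ has no zero in $[0,t]$. Hence
$\sgn\xi=\sgn x=\sgn\omega(t)$, as required. So $p$ is a S-fibration.

\textit{A lifting problem without solution.} Map $X$ to $B$ by the identity
of $[-1,1]$ and the constant map of $I$. Map $A$ to $E$ by the paths $(0,0)$
and $0$. Suppose that $(a,b)$ is a lift. Write $a(x)=(x,f_x)$ and $g=b(1)$.
Then $f_0=0$. Equation \eqref{relation} gives $f_x=f_{-x}$, and then
$d(|x|,f_x,g)=0$. Choose $\varepsilon>0$ such that $g$ vanishes on
$[0,\varepsilon]$. Let $x\neq0$ and let $s$ be a witness for $(|x|,f_x,g)$.
Since $f_x(s)>0$, one has $s>0$. Then $g(s)>0$, so $s>\varepsilon$.
Therefore $\|f_x\|>\varepsilon$ for all $x\neq0$. This contradicts the
continuity of $a$ at $0$.

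\textit{The morphism $j$ is not a strong cofibration.} The morphism
$E^I\to N_p$ is a S-homotopy equivalence, since both $E\to E^I$ and
$E\to N_p$ are. It is also a S-fibration. Indeed a S-homotopy lifting
problem for it amounts to lifting along $p$ a family of morphisms indexed by
$I\p I$, with a lift prescribed on $(I\p\{0\})\cup(\{0\}\p I)$. This pair of
spaces is homeomorphic to $(I\p I,I\p\{0\})$, so the section of
$E^I\to N_p$ solves the problem. If $j$ had the LLP with respect to
$E^I\to N_p$, then the deformation retraction of $X$ onto $A$ would give, as
in the proof of Theorem~\ref{three}, the LLP with respect to $p$.
\epf

\begin{cor}
There is no model structure on $\dtop$ for which the S-homotopy equivalences
are weak equivalences, the S-fibrations are fibrations, and the morphisms
with the S-homotopy extension property are cofibrations.
\end{cor}

\section{Concluding discussion}

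The hypothesis of Theorem~\ref{criterion} disappears if the duration is made
part of the data, that is, in the slice category $\dtop/\T$.

\begin{cor}
Let $r\in\{q,h\}$. A morphism $i$ of the slice model category $\dtop/\T$ is
a cofibration if and only if $\ell_i$ is a $r$-cofibration of spaces. The
forgetful functor $\dtop/\T\to\dtop$ is a left Quillen equivalence.
\end{cor}

\bpf
The first assertion follows from Theorem~\ref{criterion}. The forgetful
functor preserves cofibrations and weak equivalences, and its right adjoint
is $Y\mapsto Y\p\T$. The projection $Y\p\T\to Y$ is a weak equivalence. So a
morphism $X\to Y\p\T$ over $\T$ is a weak equivalence if and only if its
adjoint is.
\epf

The homotopy theory of \cite{model3} thus has a model in which the
cofibrations, like the fibrations, are detected by maps of spaces. In
$\dtop$ itself, Section~\ref{necessity} leaves the following problem.

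\begin{qu}
Which condition must be added to the latching condition in order to
characterize the cofibrations whose domain has no duration~?
\end{qu}

\end{document}
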